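\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\title{Nadel vanishing fails for log Fano pairs on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
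\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that Nadel vanishing fails for log canonical log Fano pairs on projective space over an algebraically closed field of any positive characteristic. Over imperfect fields, it fails even when the log canonical center is regular. As an application, we construct in characteristic two a minimal log canonical center on an affine space whose normalization is not Cohen--Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

We study log canonical (lc) pairs $(X,\Delta)$ in which $X$ is a projective space or an affine space. Throughout, $k$ is an algebraically closed field of characteristic $p>0$.

\subsection{Nadel vanishing}
Let $(X,\Delta)$ be a projective pair in characteristic zero such that $-(K_X+\Delta)$ is ample. Nadel vanishing \cite[Section 9.4]{Laz} gives
\begin{equation}\label{eq:Nadel}
H^i(X,\J(\Delta))=0\quad\text{for all } i>0,
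\end{equation}
where $\J(\Delta)$ is the multiplier ideal. Hence the structure sheaf of the non-klt locus, if this locus is nonempty, has the cohomology of a point. This is the cohomological form of the Koll\'ar--Shokurov connectedness principle.

In positive characteristic, \eqref{eq:Nadel} can fail because of $X$ itself. For example, Waldron and Witaszek \cite{WW} found a smooth Fano fourfold with $H^1(X,\sO_X)\neq0$. The usual remedy is to assume that $X$ is globally $F$-regular \cite{SS}, and on toric varieties Kawamata--Viehweg vanishing holds for an arbitrary klt boundary \cite{Tan22}. A Witt vector version of \eqref{eq:Nadel} is known for threefolds when $p>5$ \cite{NT}. This leads to the question of whether \eqref{eq:Nadel} holds when $X$ is globally $F$-regular. To our knowledge, the answer was not known even for $X=\PP^N$. We show that it is negative in every characteristic.

\begin{theo}[Failure of Nadel vanishing]\label{thm:A}
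Let $i\geq3$, let $q\geq i$ be a power of $p$, and set $N\coloneqq2q+i-2$. Then there is an effective $\Q$-divisor $\Delta$ on $\PP^N_k$ such that
\begin{enumerate}
\item[\textup{(1)}] $\deg\Delta=2q+1-\frac1q$, so that $-(K_{\PP^N}+\Delta)$ is ample,
\item[\textup{(2)}] $(\PP^N_k,\Delta)$ is lc and has exactly one lc place, and
\item[\textup{(3)}] we have
\[
h^i(\PP^N_k,\J(\Delta))=\sum_{m=i-2}^{q-2}(q-1-m)\binom{q-1+m}{m}\binom{m}{i-2}>0.
\]
\end{enumerate}
\end{theo}

For instance, when $p=3$ we obtain a boundary of degree $20/3$ on $\PP^7$ whose lc center $Z$ satisfies $h^2(Z,\sO_Z)=3$. Our construction does not decide whether \eqref{eq:Nadel} holds on $\PP^N_k$ for $i\leq2$.

\subsection{Regular centers}
The cohomology in Theorem \ref{thm:A} comes from the singularities of the lc center. Over imperfect fields, which arise whenever one passes to the generic fiber of a Mori fiber space, the vanishing also fails for regular centers.

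\begin{theo}[Regular centers]\label{thm:B}
Suppose that either
\begin{enumerate}
\item[\textup{(1)}] $i=1$ and $N=2p-1$, or
\item[\textup{(2)}] $p=2$, $i\geq2$, and $N=4i-1$.
\end{enumerate}
Then there are a finitely generated purely transcendental extension $K$ of $k$ and an effective $\Q$-divisor $\Delta$ of degree $N$ on $\PP^N_K$ with the following properties. The pair $(\PP^N_K,\Delta)$ is lc, it has exactly one lc center, this center is regular, and
\[
H^i(\PP^N_K,\J(\Delta))\neq0.
\]
\end{theo}

\subsection{Log canonical places}
Suppose that an lc pair on a smooth variety has exactly one lc place $E$, with center $T$. In characteristic zero, the generic fiber of $E\to T$ is birational to a geometrically integral variety of Fano type. In particular, its smooth projective models have no higher cohomology of the structure sheaf. The examples of Theorem \ref{thm:B} show that this breaks down in positive characteristic, even when $T$ is a linear space.

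\begin{theo}[Log canonical places]\label{thm:C}
Let $i$ be as in Theorem \ref{thm:B}. Then there are an lc pair $(\A^n_k,\Delta)$ with exactly one lc place $E$ and a resolution of $\A^n_k$ on which $E$ is a smooth divisor, such that the center $T$ of $E$ is a linear subspace and the generic fiber $E_K$ over $K\coloneqq k(T)$ satisfies
\[
[H^0(E_K,\sO_{E_K}):K]=p\ \text{ if } i=1,\qquad H^{i-1}(E_K,\sO_{E_K})\cong K\ \text{ if } i\geq2.
\]
\end{theo}

\subsection{Minimal log canonical centers}
By a theorem of Kawamata \cite{Kaw}, minimal lc centers on a smooth complex variety have rational singularities. In positive characteristic, minimal centers of $F$-purity are strongly $F$-regular \cite{Sch}, and minimal lc centers on $\Q$-factorial klt threefolds are normal when $p>5$ \cite{DH}. Cascini--Tanaka \cite{CT} and Bernasconi \cite{Ber} found non-normal plt centers on singular varieties. We show that Kawamata's theorem is not restored by assuming that the ambient variety is smooth and normalizing the center.

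\begin{theo}[Minimal log canonical centers]\label{thm:D}
Let $p=2$. There is an lc pair $(\A^{14}_k,\Delta)$ with exactly one lc center $C$ such that the normalization $C^\nu$ does not satisfy Serre's condition $(S_3)$. Moreover, $C^\nu$ has a resolution $\pi\colon\widetilde C\to C^\nu$ with $R^1\pi_*\sO_{\widetilde C}\neq0$.
\end{theo}

We do not know whether Theorem \ref{thm:D} and the cases $i\geq2$ of Theorems \ref{thm:B} and \ref{thm:C} have analogues in odd characteristic.

All our centers are built from incidence varieties twisted by Frobenius. Such varieties were used by Lauritzen--Rao \cite{LR} and Totaro \cite{Tot} to violate Kodaira vanishing. What we use here is that their natural equations define a non-reduced scheme. This lowers the log canonical threshold enough for the resulting pair to be log Fano.

\section{Preliminaries}

\subsection{Notation and terminology}
\begin{enumerate}
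\item Varieties are integral, and are defined over $k$ unless another field is named.
\item For a pair $(X,\Delta)$ and a prime divisor $E$ over $X$, we write $A_{X,\Delta}(E)$ for the log discrepancy, and we set $A_X\coloneqq A_{X,0}$. If $(X,\Delta)$ is lc, an \emph{lc place} is a divisor $E$ with $A_{X,\Delta}(E)=0$, and an \emph{lc center} is the image of an lc place in $X$. See \cite{Kol}.
\item The \emph{multiplier ideal} $\J(\Delta)$ consists of the local functions $g$ such that $\ord_E(g)+A_{X,\Delta}(E)>0$ for all $E$. If $(X,\Delta)$ is lc, it is the ideal of the reduced union of the lc centers.
\item A \emph{log resolution} of a nonzero ideal $\fb$ on a smooth variety $X$ is a projective birational morphism $\mu\colon Y\to X$ with $Y$ smooth, together with a reduced snc divisor $\Gamma$ that contains all $\mu$-exceptional divisors, such that $\fb\sO_Y$ is the ideal of a divisor supported on $\Gamma$.
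\end{enumerate}

\subsection{From ideals to boundaries}
Bertini's theorem is not available for the linear systems below. We replace it by an $F$-purity argument, following the idea of \cite{Tan17}.

\begin{prop}\label{prop:boundary}
Let $X$ be a smooth variety, $L$ a Cartier divisor, and $V\subseteq H^0(X,L)$ a nonzero finite-dimensional subspace with base ideal $\fb$. Let $(\mu\colon Y\to X,\Gamma)$ be a log resolution of $\fb$, and let $c\in\Q_{>0}$. Suppose that
\[
\varepsilon_D\coloneqq A_X(D)-c\ord_D(\fb)\geq0
\]
for every component $D$ of $\Gamma$, with equality for exactly one component $E$. Then there is an effective $\Q$-divisor $\Delta\sim_\Q cL$ such that $(X,\Delta)$ is lc and $E$ is its only lc place.
\end{prop}

\begin{proof}
Let $\mathfrak d$ be the moving part of $\mu^*V$, which is base point free. By a stratum we mean $Y$ or an irreducible component of an intersection of components of $\Gamma$.

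For a stratum $W$, the pairs $(y,M)\in W\times\mathfrak d|_W$ with $\operatorname{mult}_yM\geq n$ form a closed subset. These subsets decrease with $n$ and have empty intersection, so one of them is empty. Hence there is an integer $n_0$ that bounds the multiplicity of every member of $\mathfrak d|_W$ at every closed point, for all $W$.

Fix an integer $m>2cn_0\dim Y$. Choose $M_1,\dots,M_m\in\mathfrak d$ successively, so that each contains no stratum and no irreducible component of an intersection of earlier ones. Then no point lies on more than $\dim Y$ of the $M_j$. Set $G\coloneqq\frac cm\sum_jM_j$.

We claim that $(Y,\Gamma+2G)$ is lc. Let $y\in Y$ be a closed point, and take a regular system of parameters $z_1,\dots,z_d$ at $y$ such that $\Gamma=\{z_1\cdots z_l=0\}$. Let $g$ be a local equation of $\sum_jM_j$. Modulo $(z_1,\dots,z_l)$, it has order at most $n_0\dim Y$. Thus, for all $e\gg0$, the element $g_e\coloneqq g^{\lceil2c(p^e-1)/m\rceil}$ has order less than $p^e$ modulo $(z_1,\dots,z_l)$, and so
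\[
(z_1\cdots z_l)^{p^e-1}g_e\notin(z_1^{p^e},\dots,z_d^{p^e}).
\]
By Fedder's criterion for pairs \cite[Section 2]{HW}, the pair $(Y,\Gamma+2G)$ is $F$-pure at $y$. An $F$-pure pair on a smooth variety is lc \cite[Theorem 3.3]{HW}, which proves the claim.

Let $D_j$ be the divisor on $X$ corresponding to $M_j$, and set $\Delta\coloneqq\frac cm\sum_jD_j$. Then
\[
\mu^*(K_X+\Delta)=K_Y+\Gamma+G-\sum_D\varepsilon_DD.
\]
Since $G$ does not contain $E$, we have $A_{X,\Delta}(E)=0$. For any prime divisor $P$ over $Y$, the claim gives
\[
A_{X,\Delta}(P)\geq\tfrac12A_{Y,\Gamma}(P)+\sum_D\varepsilon_D\ord_P(D)\geq0.
\]
If $A_{X,\Delta}(P)=0$, then $\ord_P(D)=0$ for all $D\neq E$, and hence $A_{Y,E}(P)=A_{Y,\Gamma}(P)=0$. Since $(Y,E)$ is plt, this forces $P=E$.
\end{proof}

\subsection{Ideals of type $(a,b,q)$}

\begin{defn}
Let $a,b\geq1$ and $q\geq2$ be integers. An ideal $\fb$ on a smooth variety $X$ is \emph{of type $(a,b,q)$} if its reduced zero locus $Z$ is irreducible and, at every closed point of $Z$,
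\[
\fb=(u_1,\dots,u_a,x_1^q,\dots,x_b^q),
\]
where $u_1,\dots,u_a,x_1,\dots,x_b$ is part of a regular system of parameters. In particular, $Z$ is smooth.
\end{defn}

\begin{lem}\label{lem:resolution}
An ideal $\fb$ of type $(a,b,q)$ has a log resolution $(\mu\colon Y\to X,\,E_1+\dots+E_q)$ with the following properties.
\begin{enumerate}
\item[\textup{(1)}] We have $\ord_{E_j}(\fb)=j$ and $A_X(E_j)=ja+b$. Thus, for $c\coloneqq a+b/q$,
\[
A_X(E_j)-c\ord_{E_j}(\fb)=b\,(1-j/q).
\]
\item[\textup{(2)}] The morphism $E_q\to Z$ is a composite of projective bundles.
\item[\textup{(3)}] Let $H\supseteq Z$ be a smooth divisor whose local equation can always be taken as $u_1$. Then $\ord_{E_j}(H)=j$, and $\mu^{-1}_*H+\sum_jE_j$ is snc.
\end{enumerate}
\end{lem}

\begin{proof}
Blow up $Z$, and call the exceptional divisor $E_1$. Then $A_X(E_1)=a+b$, and the pullback of $\fb$ is $\sO(-E_1)\fb_1$ for an ideal $\fb_1$. On the charts where some $u_l$ defines $E_1$, the ideal $\fb_1$ is trivial. On the chart where $e=x_l$ defines $E_1$, it is the case $j=1$ of
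\begin{equation}\label{eq:chart}
\fb_j=(u_1/e^j,\dots,u_a/e^j,e^{q-j}).
\end{equation}
The reduced zero locus $Z_1$ of $\fb_1$ is a $\PP^{b-1}$-bundle over $Z$.

Suppose that $j<q$ and that, after $j$ blow-ups, the pullback of $\fb$ is $\sO(-\sum_{l\leq j}lE_l)\fb_j$. Suppose also that $\fb_j$ has the form \eqref{eq:chart} along its reduced zero locus $Z_j$, where $e$ is an equation of $E_j$, and that $Z_j$ does not meet $E_1,\dots,E_{j-1}$. Blow up $Z_j$, which is smooth of codimension $a+1$. The new divisor $E_{j+1}$ satisfies
\[
\ord_{E_{j+1}}(\fb)=j+1\quad\text{and}\quad A_X(E_{j+1})=A_X(E_j)+a.
\]
The residual ideal $\fb_{j+1}$ is trivial on the charts where some $u_l/e^j$ defines $E_{j+1}$. On the chart where $e$ defines $E_{j+1}$, it has the form \eqref{eq:chart} with $j+1$ in place of $j$, and this chart does not meet the strict transform of $E_j$. If $j+1<q$, then $Z_{j+1}\cong Z_j$.

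After $q$ steps, the ideal $\fb_q$ is trivial and $E_q$ is a $\PP^a$-bundle over $Z_{q-1}\cong Z_1$. In each chart, the $E_j$ and the strict transform of $H$ are coordinate hyperplanes. Finally, $\ord_{E_j}(u_1)=j$ because $u_1/e^j$ is a coordinate in \eqref{eq:chart}.
\end{proof}

\section{Proof of main theorems}

\subsection{Nadel vanishing}
Let $q>1$ be a power of $p$. Consider the polynomials
\begin{equation}\label{eq:first}
f_l\coloneqq s_0w_l^q-s_1y_l^q\qquad(1\leq l\leq q)
\end{equation}
in the variables $y=(y_1,\dots,y_q)$, $w=(w_1,\dots,w_q)$, and $s=(s_0,s_1)$. We first regard them as forms of bidegree $(q,1)$.

\begin{lem}\label{lem:first}
On $X\coloneqq\PP^{2q-1}\times\PP^1$, the forms \eqref{eq:first} generate an ideal $\fb_X$ of type $(1,q-1,q)$. Its reduced zero locus $Z_X$ is the image of the closed immersion
\[
\PP^{q-1}\times\PP^1\to X,\qquad([z],[\sigma_0:\sigma_1])\mapsto([\sigma_0z:\sigma_1z],[\sigma_0^q:\sigma_1^q]).
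\]
\end{lem}

\begin{proof}
The map is a closed immersion because its first component is the Segre embedding. If $s_j=\sigma_j^q$, then $f_l=(\sigma_0w_l-\sigma_1y_l)^q$, which identifies the zero locus.

By symmetry, it suffices to work on the chart $s_0=y_1=1$. Set
\[
u\coloneqq w_1^q-s_1\quad\text{and}\quad x_l\coloneqq w_l-y_lw_1\quad(2\leq l\leq q).
\]
Together with $w_1,y_2,\dots,y_q$, these functions form a coordinate system on the chart. We have $f_1=u$ and $f_l=x_l^q+y_l^qu$ for $l\geq2$, so $\fb_X=(u,x_2^q,\dots,x_q^q)$.
\end{proof}

Now fix $d\geq1$ and set $N\coloneqq2q+d$. We give $\PP^N$ the homogeneous coordinates $y,w,s$ and $v=(v_1,\dots,v_{d-1})$. Let $Z\subseteq\PP^N$ be the subvariety with homogeneous coordinate ring
\[
R\coloneqq k[\sigma_0z_l,\ \sigma_1z_l,\ \sigma_0^q,\ \sigma_1^q,\ v]\subseteq k[\sigma_0,\sigma_1,z_1,\dots,z_q,v].
\]
Here the listed generators have degree one and are the images of $y_l,w_l,s_0,s_1,v$.

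\begin{prop}\label{prop:cohomology1}
We have
\[
h^{d+1}(Z,\sO_Z)=\sum_{m=d}^{q-2}(q-1-m)\binom{q-1+m}{m}\binom md.
\]
\end{prop}

\begin{proof}
Let $S$ be the span of the monomials $\sigma^\alpha z^\beta v^\gamma$ with $|\alpha|-|\beta|\in q\Z_{\geq0}$. We grade it by
\[
\deg(\sigma^\alpha z^\beta v^\gamma)=|\beta|+\frac{|\alpha|-|\beta|}{q}+|\gamma|,
\]
so that $R$ is a graded subring of $S$. The exponents that occur in $S$ are the points of a lattice in a rational polyhedral cone. Thus $S$ is a normal affine semigroup ring of dimension $q+d+1$, and it is Cohen--Macaulay by Hochster's theorem \cite{Hoc}.

Take a monomial $\sigma^\alpha z^\beta v^\gamma\in S$, and write $\alpha=\bar\alpha+q\alpha'$ with $0\leq\bar\alpha_0,\bar\alpha_1<q$. The monomial belongs to $R$ if and only if $\alpha\in\alpha''+q\Z_{\geq0}^2$ for some $\alpha''\in\Z_{\geq0}^2$ with $|\alpha''|=|\beta|$. This happens exactly when $|\bar\alpha|\leq|\beta|$. Otherwise $|\bar\alpha|=|\beta|+q$, because $|\bar\alpha|\equiv|\beta|\pmod q$ and $|\bar\alpha|\leq2q-2$.

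It follows that $S/R$ is a free module over $P\coloneqq k[\sigma_0^q,\sigma_1^q,v]$, with basis the monomials $\sigma^{\bar\alpha}z^\beta$ such that $|\bar\alpha|=|\beta|+q$. Those with $|\beta|=m$ have degree $m+1$. They occur for $0\leq m\leq q-2$, and their number is
\[
n_m\coloneqq(q-1-m)\binom{q-1+m}{m}.
\]
In particular, $S$ is finite over $R$, and the elements $\sigma_jz_l$ act nilpotently on $S/R$.

Let $\m$ be the irrelevant ideal of $R$. Since $q+d+1>d+2$, we have $H^{d+1}_\m(S)=H^{d+2}_\m(S)=0$. Therefore
\[
H^{d+1}(Z,\sO_Z)\cong H^{d+2}_\m(R)_0\cong H^{d+1}_\m(S/R)_0\cong\bigoplus_{m=0}^{q-2}\bigl(H^{d+1}_{P_+}(P)_{-m-1}\bigr)^{\oplus n_m}.
\]
As $P$ is a polynomial ring in $d+1$ variables, the space $H^{d+1}_{P_+}(P)_{-m-1}$ has dimension $\binom md$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Set $d\coloneqq i-2$ and $c\coloneqq2-1/q$. Let $\fb$ be the ideal on $\PP^N$ generated by the forms \eqref{eq:first}, which have degree $q+1$.

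The linear subspaces $\{y=w=0\}$ and $\{s=0\}$ have codimensions $2q$ and $2$, and they are disjoint or transversal. Let $W$ be the fiber product over $\PP^N$ of their blow-ups, and let $F_1$ and $F_2$ be the corresponding exceptional divisors. Then $W$ is the bundle of lines in
\[
\sO_X(-1,0)\oplus\sO_X(0,-1)\oplus\sO_X^{\oplus(d-1)}
\]
over $X=\PP^{2q-1}\times\PP^1$. The divisors $F_1$ and $F_2$ are relative coordinate hyperplanes, and
\[
K_{W/\PP^N}=(2q-1)F_1+F_2,\qquad\fb\sO_W=\sO_W(-qF_1-F_2)\cdot\fb_X\sO_W.
\]

Let $Y\to X$ be the log resolution of $\fb_X$ given by Lemmas \ref{lem:resolution} and \ref{lem:first}. Since $(W,F_1+F_2)$ is snc relative to $X$, the variety $W\times_XY$ is a log resolution of $\fb$. Its boundary consists of the pullbacks of $F_1,F_2,E_1,\dots,E_q$. On these divisors, the function $A_{\PP^N}-c\ord(\fb)$ takes the values
\[
2q-cq=1,\qquad2-c=\frac1q,\qquad(q-1)\Bigl(1-\frac jq\Bigr)\quad(1\leq j\leq q).
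\]
By Proposition \ref{prop:boundary}, there is an effective $\Q$-divisor $\Delta$ of degree $c(q+1)=2q+1-1/q$ such that $(\PP^N,\Delta)$ is lc and the pullback of $E_q$ is its only lc place. This proves (1) and (2).

The lc center is the image of $W\times_XZ_X$, which is $Z$ by the parametrization in Lemma \ref{lem:first}. Hence $\J(\Delta)$ is the ideal of $Z$, and
\[
H^i(\PP^N,\J(\Delta))\cong H^{i-1}(Z,\sO_Z).
\]
Now (3) follows from Proposition \ref{prop:cohomology1}.
\end{proof}

\begin{rem}
The $q$-th power map of $R$ factors through $S$, so $H^{i-1}(Z,\sO_Z)$ is killed by a power of Frobenius. The example is therefore compatible with the Witt vector form of Nadel vanishing studied in \cite{NT}.
\end{rem}

\subsection{Regular centers}
For the second family of examples, we assume that $p=2$ and fix $r\geq3$. Let $T\cong\A^{r(r-1)/2}$ be the space of alternating $r\times r$ matrices $t=(t_{ln})$. On $\PP^{2r-1}\times T$, with homogeneous coordinates $y_1,\dots,y_r,w_1,\dots,w_r$, consider the quadrics
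\begin{equation}\label{eq:second}
f_l\coloneqq w_l^2+\sum_{n=1}^rt_{ln}y_n^2\qquad(1\leq l\leq r).
\end{equation}

\begin{lem}\label{lem:second}
The forms \eqref{eq:second} generate an ideal of type $(r-1,1,2)$. Its reduced zero locus $Z$ is the subscheme defined by $f_1,\dots,f_r$ and $x\coloneqq\sum_ly_lw_l$.
\end{lem}

\begin{proof}
Since $t$ is alternating and $p=2$, we have
\[
\sum_ly_l^2f_l=x^2.
\]
The zero locus does not meet $\{y=0\}$, so by symmetry we may work on the chart $y_1=1$. There the ideal is $(f_2,\dots,f_r,x^2)$. Replacing $w_1$ by $x$, and $t_{l1}$ by $f_l$ for $2\leq l\leq r$, gives a new coordinate system on this chart. Thus the ideal has the required form, and $Z$ is the affine space $\{f_2=\dots=f_r=x=0\}$ in the chart. The $r$ affine spaces obtained in this way have a common point, given by $t=0$, $w=0$, and $y=(1,\dots,1)$. Hence $Z$ is irreducible.
\end{proof}

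\begin{prop}\label{prop:cohomology2}
Let $K\coloneqq k(T)$, and let $Z_K\subseteq\PP^{2r-1}_K$ be the generic fiber of $Z\to T$. For $0<j<r-1$, we have
\[
H^j(Z_K,\sO_{Z_K}(m))\cong
\begin{cases}
K&\text{if } m=r-2-2j,\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
We may extend scalars to $K'\coloneqq k(\tau_{ln})$, where $\tau_{ln}^2=t_{ln}$. Set $w'\coloneqq w+\tau y$. Then $f_l=(w'_l)^2$, and $x=\sum_ly_lw'_l$ because $\tau$ is alternating. Hence
\[
Z_{K'}=\Bigl\{(w'_1)^2=\dots=(w'_r)^2=\sum_ly_lw'_l=0\Bigr\}.
\]
The projection $h\colon Z_{K'}\to\PP^{r-1}_{K'}$ given by $y$ is finite. The algebra $h_*\sO_{Z_{K'}}$ is the quotient of $\Sym(\sO(-1)^{\oplus r})$ by the squares of all linear elements and by the image of $y\colon\sO(-2)\to\sO(-1)^{\oplus r}$. By the Euler sequence, the cokernel of this map is $T_{\PP^{r-1}}(-2)$. Since $p=2$, we obtain
\[
h_*\sO_{Z_{K'}}\cong\bigoplus_{n=0}^{r-1}\bigwedge^n\bigl(T_{\PP^{r-1}}(-2)\bigr)\cong\bigoplus_{l=0}^{r-1}\Omega^l_{\PP^{r-1}}(2l+2-r),
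\]
where $l=r-1-n$. Bott's formula for projective space holds in every characteristic. For $0<j<r-1$, it says that $H^j(\PP^{r-1},\Omega^l(e))$ is one-dimensional if $(l,e)=(j,0)$ and is zero otherwise. The assertion follows.
\end{proof}

We now put the two families in a common form. In each of the following cases, $T$ is an affine space, and $f_1,\dots,f_r$ are forms of degree $p$ in $2r$ variables $y,w$ with coefficients in $k[T]$.
\begin{enumerate}
\item[(I)] For $i=1$, take $r=q=p$, $T=\A^1$, and the forms \eqref{eq:first} with $s_0=1$.
\item[(II)] For $i\geq2$ and $p=2$, take $r=2i$ and the forms \eqref{eq:second}.
\end{enumerate}
On $X\coloneqq\PP^{2r-1}\times T$, these forms generate an ideal $\fb_X$ of type $(a,b,p)$, where $(a,b)=(1,p-1)$ in case (I) and $(a,b)=(r-1,1)$ in case (II). In both cases, $c\coloneqq a+b/p$ satisfies
\begin{equation}\label{eq:degree}
pc=2r-1.
\end{equation}
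Let $Z$ be the reduced zero locus of $\fb_X$, and set $K\coloneqq k(T)$. Lemma \ref{lem:first} and Proposition \ref{prop:cohomology2} give
\begin{equation}\label{eq:cohomology}
\begin{aligned}
H^0(Z_K,\sO_{Z_K})&=K^{1/p}&&\text{in case (I)},\\
H^{i-1}(Z_K,\sO_{Z_K})&\cong K&&\text{in case (II)}.
\end{aligned}
\end{equation}
We keep this notation for the rest of the paper.

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have $N=2r-1$ in both cases. By Lemma \ref{lem:resolution} and Proposition \ref{prop:boundary}, there is an effective $\Q$-divisor on $X$, of degree $pc$ on the fibers over $T$, that defines an lc pair whose only lc center is $Z$. Let $\Delta$ be its restriction to the generic fiber $\PP^N_K$. It has degree $N$ by \eqref{eq:degree}.

Since $\PP^N_K$ is a localization of $X$, the pair $(\PP^N_K,\Delta)$ is lc and its only lc center is $Z_K$. This center is regular because $Z$ is smooth over $k$. Finally, \eqref{eq:cohomology} and the exact sequence
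\[
0\to\J(\Delta)\to\sO_{\PP^N_K}\to\sO_{Z_K}\to0
\]
show that $H^i(\PP^N_K,\J(\Delta))$ is $K^{1/p}/K$ in case (I) and is one-dimensional in case (II).
\end{proof}

\subsection{Log canonical places}
We pass to the affine cone $U\coloneqq\A^{2r}\times T$. Let $\fb\coloneqq(f_1,\dots,f_r)\subseteq\sO_U$, and let $\m$ be the ideal of $\{0\}\times T$. The blow-up $U_1\to U$ of $\m$ is the total space of $\sO_X(-1)$. Its exceptional divisor $E_0\cong X$ is the zero section, and
\begin{equation}\label{eq:cone}
K_{U_1/U}=(2r-1)E_0,\qquad\fb\sO_{U_1}=\sO_{U_1}(-pE_0)\cdot\fb_X\sO_{U_1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Set $\fa\coloneqq\fb+\m^{p+1}$. By \eqref{eq:cone}, we have
\[
\fa\sO_{U_1}=\sO_{U_1}(-pE_0)\cdot\fa_1,\quad\text{where}\quad\fa_1\coloneqq\fb_X\sO_{U_1}+\sO_{U_1}(-E_0).
\]
The ideal $\fa_1$ is of type $(a+1,b,p)$. Its reduced zero locus is $Z\subseteq E_0$, and an equation of $E_0$ can be taken as $u_1$. Applying Lemma \ref{lem:resolution} to $\fa_1$ with $H=E_0$, we obtain a log resolution of $\fa$ with boundary $E_0+E_1+\dots+E_p$. For $1\leq j\leq p$, we have
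\begin{align*}
\ord_{E_j}(\fa)&=j(p+1),\\
A_U(E_j)&=j(a+1)+b+j(2r-1)=j(a+2r)+b.
\end{align*}
Set $\lambda\coloneqq(2r+c)/(p+1)$. Then
\[
A_U(E_j)-\lambda\ord_{E_j}(\fa)=b\Bigl(1-\frac jp\Bigr),
\]
and \eqref{eq:degree} gives
\[
A_U(E_0)-\lambda\ord_{E_0}(\fa)=\frac{2r-pc}{p+1}=\frac1{p+1}>0.
\]
Apply Proposition \ref{prop:boundary} to the span of a finite set of generators of $\fa$. We obtain an lc pair $(U,\Delta)$ whose only lc place is $E\coloneqq E_p$. Its center is $\{0\}\times T$. Since $E\to Z$ is a composite of projective bundles, we have $H^j(E_K,\sO_{E_K})\cong H^j(Z_K,\sO_{Z_K})$ for all $j$. The theorem now follows from \eqref{eq:cohomology}.
\end{proof}

\subsection{Minimal log canonical centers}

\begin{proof}[Proof of Theorem \ref{thm:D}]
We use case (II) with $i=2$, so that $r=4$, $\dim T=6$, and $U=\A^{14}$. Let $Y\to X$ be the log resolution of $\fb_X$ in Lemma \ref{lem:resolution}. By \eqref{eq:cone}, the variety $U_1\times_XY$ is a log resolution of $\fb$. On the pullbacks of $E_0$, $E_1$, and $E_2$, the function $A_U-c\ord(\fb)$ takes the values $1$, $1/2$, and $0$. By Proposition \ref{prop:boundary}, there is an lc pair $(U,\Delta)$ whose only lc center is the image $C$ of
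\[
\widetilde C\coloneqq U_1\times_XZ=\Spec_Z\bigoplus_{m\geq0}\sO_Z(m).
\]

The variety $\widetilde C$ is smooth of dimension $10$. The morphism $\widetilde C\to C$ is projective, and it is an isomorphism away from $\{0\}\times T$. It therefore induces a resolution $\pi\colon\widetilde C\to C^\nu$. By \eqref{eq:cohomology} and flat base change, $H^1(Z,\sO_Z)\neq0$. This group is a direct summand of $H^1(\widetilde C,\sO_{\widetilde C})$. Since $C^\nu$ is affine, we get $R^1\pi_*\sO_{\widetilde C}\neq0$.

Let $\Sigma\subseteq C^\nu$ be the preimage of $\{0\}\times T$. It has dimension $6$, hence codimension $4$, and its complement is $\Spec_Z\bigoplus_{m\in\Z}\sO_Z(m)$. Thus
\[
H^2_\Sigma(C^\nu,\sO_{C^\nu})\cong H^1(C^\nu\setminus\Sigma,\sO_{C^\nu})\cong\bigoplus_{m\in\Z}H^1(Z,\sO_Z(m))\neq0.
\]
Consequently, $\sO_{C^\nu}$ has depth at most two at some point of $\Sigma$, and $C^\nu$ does not satisfy $(S_3)$.
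\end{proof}

\end{document}
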